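\documentclass[11pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\def\g{\mathbf{g}}
\def\h{\mathbf{h}}
\def\x{\mathbf{x}}

\title[Isolated word values and equationally Noetherian groups]{Isolated word values and equationally Noetherian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $w$ be a word and let $G$ be a profinite group with a dense equationally Noetherian subgroup.
De las Heras and Zozaya proved that the set $w\{G\}$ of values of $w$ in $G$ is finite as soon as $|w\{G\}|<2^{\aleph_0}$.
We give a short, self-contained proof of their theorem: one descending chain of solution sets and the pigeonhole principle show that $w\{G\}$, whatever its cardinality, has only finitely many isolated points.
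The method also applies to compact Hausdorff groups.
\end{abstract}
\maketitle

\section{Introduction}

Let $w$ be a \emph{word}, that is, a member of the free group $F_k$ with basis $x_1,\dots,x_k$.
Evaluating $w$ in a group $G$ gives a map $w\colon G^k\to G$. We write $w\{G\}$ for its image, the set of \emph{$w$-values}, and $w(G)$ for the \emph{verbal subgroup} that these values generate.
The word is \emph{concise} in a class of groups if, within that class, the finiteness of $w\{G\}$ forces that of $w(G)$.
It is \emph{strongly concise} in a class of profinite groups if the inequality $|w\{G\}|<2^{\aleph_0}$ already suffices (\textit{cf.}~\cite{DKS,DMS}).

Ivanov~\cite{Iv} found a word that is not concise in the class of all groups, whereas Merzljakov~\cite{Me} had shown that no such word exists for linear groups.
Detomi, Klopsch and Shumyatsky~\cite{DKS} conjectured that all words are strongly concise in profinite groups.
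This has been confirmed, for instance, for virtually nilpotent profinite groups (\textit{cf.}~\cite{De,DKS}) and for compact $R$-analytic groups (\textit{cf.}~\cite{Zo}).

To pass from conciseness to strong conciseness, one has to show that fewer than $2^{\aleph_0}$ values means finitely many.
De las Heras and Zozaya achieved this under a chain condition on systems of equations, which is recalled in Section~\ref{sec: preliminaries}.

\medskip

The purpose of this note is to give a simpler proof of their main result:

\begin{theorem}[{\cite[Theorem 1.1]{HZ}}]
\label{thm: main}
Let $H$ be a dense equationally Noetherian subgroup of a profinite group $G$.
Then every word $w$ with $|w\{G\}|<2^{\aleph_0}$ takes only finitely many values in $G$.
\end{theorem}

The proof in~\cite{HZ} works with the profinite and the verbal topologies side by side.
It uses the fact that the identity component of $H$ in the verbal topology is an irreducible normal subgroup of finite index, and shows that the profinite closure of this component is marginal for $w$.
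This involves a local constancy theorem \cite[Proposition 2.1]{DKS}, a lemma on verbal closures of Cartesian products, and a lemma on closures of marginal subgroups.

We look instead at the compact space $w\{G\}$, and count its isolated points.
It turns out that there are finitely many, with no assumption on $|w\{G\}|$ (Proposition~\ref{prop: isolated}).
The theorem then follows from the classical fact that a non-empty compact Hausdorff space without isolated points has at least $2^{\aleph_0}$ elements.
The verbal topology, its components and marginal subgroups are not needed.

Two ingredients are shared with earlier work.
The equations $w(\h\x)=w(\h)$ that we consider also appear in~\cite{HZ}, and the binary tree argument for the classical fact just quoted, which we include, is the one behind \cite[Proposition 2.1]{DKS}.
We also mention that Larsen and Shalev~\cite{LS} used Noetherianity of the Zariski topology to study fibres of word maps on profinite completions of linear groups.

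\medskip

As in~\cite{HZ}, the theorem combines with Merzljakov's result to give the following statement. It covers linear profinite groups, as well as pro-$\mathcal{C}$ completions of residually $\mathcal{C}$ linear groups for a formation $\mathcal{C}$ of finite groups.

\begin{corollary}[\textit{cf.}~{\cite[Corollaries 1.2 and 1.3]{HZ}}]
\label{cor: linear}
All words are strongly concise in the class of profinite groups having a dense subgroup that is linear over a field.
\end{corollary}

Finally, Section~\ref{sec: compact}, which is not needed for the results above, extends Theorem~\ref{thm: main} to compact Hausdorff groups.

\section{Preliminaries}
\label{sec: preliminaries}

An \emph{equation} in $k$ variables over a group $H$ has the form $v=1$, where $v\in H*F_k$; thus coefficients from $H$ are allowed.
A \emph{solution set} in $H^k$ is the set of common solutions of a family of such equations.
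The group $H$ is \emph{equationally Noetherian} if, for every $k$, each descending chain of solution sets in $H^k$ stabilises.
In~\cite{HZ} the chain condition is stated for all closed sets of the verbal topology. Solution sets are among these, so the hypothesis of~\cite{HZ} implies ours (the two are in fact equivalent).

Bold letters denote $k$-tuples, which are multiplied componentwise.
From now on, topological terms refer to the given topology of $G$, to the product topology of $G^k$, and to the subspace topology of $w\{G\}$.
As the map $w\colon G^k\to G$ is continuous, $w\{G\}$ is compact and Hausdorff whenever $G$ is.

\medskip

The cardinality hypothesis enters only through the following standard fact.

\begin{lemma}
\label{lem: tree}
Let $Y$ be an infinite compact Hausdorff space with only finitely many isolated points. Then $|Y|\geq 2^{\aleph_0}$.
\end{lemma}

\begin{proof}
The non-isolated points of $Y$ form a non-empty open set $P$.
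Every non-empty open set $O\subseteq P$ has at least two points. Since compact Hausdorff spaces are regular, there are thus two non-empty open sets whose closures are disjoint and lie in $O$.
Starting from $P$ and iterating, we get non-empty open sets $O_s$, indexed by the finite binary strings $s$, such that $\overline{O_{s0}}$ and $\overline{O_{s1}}$ are disjoint subsets of $O_s$.
By compactness, the closures along each infinite binary sequence have a common point, and different sequences give different points.
\end{proof}

\section{Proof of the main result}
\label{sec: main}

The whole group-theoretic argument is contained in the next proposition.

\begin{proposition}
\label{prop: isolated}
Let $H$ be a dense equationally Noetherian subgroup of a profinite group $G$, and let $w\in F_k$.
Then $w\{G\}$ has only finitely many isolated points.
\end{proposition}

\begin{proof}
Suppose that $y_1,y_2,\dots$ are distinct isolated points of $w\{G\}$.
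Each fibre $w^{-1}(y_i)$ is non-empty and open in $G^k$, so by density it contains a tuple $\h_i\in H^k$.
For $n\geq 1$, put
\[
U_n=\bigcap_{i=1}^{n}\h_i^{-1}\,w^{-1}(y_i)
=\left\{\g\in G^k \mid w(\h_i\g)=w(\h_i)\ \text{for}\ 1\leq i\leq n\right\}.
\]
The first expression shows that $U_n$ is an open neighbourhood of the identity.
The second shows that the sets $U_n\cap H^k$ form a descending chain of solution sets in $H^k$.
This chain stabilises, so there is an $m$ such that
\[
U_m\cap H^k\subseteq U_i \qquad\text{for all } i\geq 1.
\]
As $G^k$ is profinite, $U_m$ contains a subgroup of finite index in $G^k$.
Two tuples $\h_i$ and $\h_j$ with $i\neq j$ must lie in the same left coset of this subgroup.
Then $\h_i^{-1}\h_j\in U_m\cap H^k\subseteq U_i$, and therefore
\[
y_j=w\big(\h_i\cdot\h_i^{-1}\h_j\big)=w(\h_i)=y_i,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
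By Proposition~\ref{prop: isolated}, the compact Hausdorff space $w\{G\}$ has finitely many isolated points.
Since $|w\{G\}|<2^{\aleph_0}$, it is finite by Lemma~\ref{lem: tree}.
\end{proof}

For the corollary we quote two results on a group $H$ that is linear over a field: $H$ is equationally Noetherian (\textit{cf.}~\cite{Br} and \cite[Theorem B1]{BMR}), and $w(H)$ is finite whenever $w\{H\}$ is finite~\cite{Me}.

\begin{proof}[Proof of Corollary~\ref{cor: linear}]
Let $H$ be a dense linear subgroup of the profinite group $G$, and assume that $|w\{G\}|<2^{\aleph_0}$.
By Theorem~\ref{thm: main}, the space $w\{G\}$ is finite, hence discrete, and so it equals its dense subset $w\{H\}$.
Thus $w(G)=w(H)$ is finite.
\end{proof}

\section{Compact groups}
\label{sec: compact}

We close by showing that the same idea works without open subgroups.
At the same time we restrict the chain condition to equations in one variable, which is also all that the proof in~\cite{HZ} requires.

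\begin{theorem}
\label{thm: compact}
Let $H$ be a dense subgroup of a compact Hausdorff group $G$, and suppose that descending chains of solution sets of one-variable systems over $H$ stabilise.
Then, for every $w\in F_k$, the space $w\{G\}$ has only finitely many isolated points.
In particular, it is finite if $|w\{G\}|<2^{\aleph_0}$.
\end{theorem}

\begin{proof}
Suppose that $y_1,y_2,\dots$ are distinct isolated points.
By density, the pairwise disjoint sets $X_i=w^{-1}(y_i)\cap H^k$ are non-empty.
Consider the system of all equations
\[
w(a_1,\dots,a_tx,\dots,a_k)=w(a_1,\dots,a_k)
\]
in the variable $x$, where $1\leq t\leq k$ and $(a_1,\dots,a_k)\in\bigcup_i X_i$.
Each of them holds on a neighbourhood of $1$ in $G$, because the fibres $w^{-1}(y_i)$ are open.
By the chain condition, some finite subsystem has the same solutions in $H$ as the whole system.
Hence there is a neighbourhood $U$ of $1$ in $G$ such that every element of $U\cap H$ solves the whole system.
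Changing one coordinate at a time, we obtain
\[
X_i\cdot(U\cap H)^k\subseteq X_i\qquad\text{for all } i\geq 1.
\]

Now pick $\h_i\in X_i$ for each $i$, and an open neighbourhood $V$ of the identity in $G^k$ with $V^{-1}V\subseteq U^k$.
Finitely many left translates of $V$ cover $G^k$, so one of them contains $\h_i$ and $\h_j$ for some $i\neq j$.
Then $\h_i^{-1}\h_j\in (U\cap H)^k$, which gives the contradiction $\h_j\in X_i$.
The last assertion follows from Lemma~\ref{lem: tree}.
\end{proof}

\end{document}
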